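\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}
\newcommand{\Xb}{\overline{X}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of the characterization of tight cuts\\ in matching covered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cut of a matching covered graph is \emph{tight} when each perfect matching uses exactly one of its edges. Lu and Dong [Tight cuts in matching covered graphs, arXiv:2605.25695] stated that non-trivial tight cuts come in only two kinds, barrier-cuts and essential $GS$-cuts. Their argument is an induction with many cases, and it relies on the tight cut theorem of Edmonds, Lov\'asz and Pulleyblank.

We give a short proof in which the only result assumed from matching theory is Tutte's theorem. The printed definition of a $GS$-cut needs two amendments: graphs on ten vertices show that the statement is false if either one is omitted. The proof describes the cut by a tree-decomposition, and this description is equivalent to tightness.
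\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. For a set $X$ of vertices of $G$, write $\Xb=V(G)\setminus X$, and let $N_G(X)$ be the set of vertices of $\Xb$ with a neighbour in $X$. If $X$ and $\Xb$ are nonempty, the edges between them form the \emph{cut} $\partial(X)$, with \emph{shores} $X$ and $\Xb$. The cut is \emph{trivial} if a shore is a singleton. Two cuts are \emph{laminar} if a shore of one is contained in a shore of the other. Shrinking $X$ to a vertex $x$ gives the graph $G/(X\rightarrow x)$, whose edges keep their names. We identify components with their vertex sets, call a set odd or even according to its size, and write $o(G)$ for the number of odd components of $G$.

A connected graph with at least one edge is \emph{matching covered} if its perfect matchings cover its edges. A cut is \emph{tight} if it meets each perfect matching exactly once. In a graph $G$ with a perfect matching, a \emph{barrier} is a nonempty set $B$ with $o(G-B)=|B|$, and it is \emph{non-trivial} if $|B|\ge2$. For each odd component $K$ of $G-B$, the cut $\partial(K)$ is a \emph{barrier-cut}. A \emph{2-separation} is a pair $F$ of vertices such that $G-F$ has at least two components, all even. If $K$ is the union of some but not all of them and $u\in F$, then $\partial(K+u)$ is a \emph{2-separation cut}. The starting point of the subject is the following result of Edmonds, Lov\'asz and Pulleyblank.

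\begin{thm}[\cite{ELP}]\label{elp}
A matching covered graph with no non-trivial barrier and no 2-separation has only trivial tight cuts.
\end{thm}

Proofs avoiding linear programming are due to Szigeti \cite{Sz}, Kita \cite{Ki}, and Carvalho, Lucchesi and Murty \cite{CLM}. Call a barrier \emph{$C$-sheltered} if it lies within one shore of the cut $C$. Chen, Feng, Lu, Lucchesi and Zhang settled a conjecture of \cite{CLM} by the next theorem, and Zhao and Chen \cite{ZC} simplified the proof.

\begin{thm}[\cite{CFLLZ}]\label{lam}
For each non-trivial tight cut $C$ of a matching covered graph, there is a non-trivial $C$-sheltered barrier or a 2-separation cut laminar with $C$.
\end{thm}

Lu and Dong \cite{LD} went on to describe the cut $C$ itself. A cut $\partial(X)$ is a \emph{$GS$-cut} if there is a nonempty family $\F$ of 2-separations, each with exactly one vertex in $X$, that satisfies the following conditions.
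\begin{enumerate}
\item[1)] Any two members of $\F$ are linked by a sequence of members in which consecutive terms share exactly one vertex.
\item[2)] Let $F,F'\in\F$ with $F\cap F'=\{c\}$, let $Y\subseteq Y'$ be components of $G-F$ and $G-F'$ respectively, and put $W=Y'\setminus(Y\cup F)$. Call a vertex \emph{exempt} if, for some $F''\in\F\setminus\{F,F'\}$, it belongs to a component of $G-F''$ contained in $W$. Then the non-exempt vertices of each component of $G[W]$ lie in a single shore. For an odd component, this is the shore not containing $c$.
\item[3)] If $F\in\F$ and $Y$ is a component of $G-F$ such that $Y\cup F$ contains no other member of $\F$, then $Y$ lies in a single shore.
\end{enumerate}
To \emph{contract} a $C$-sheltered barrier $B$ is to shrink to one vertex everything outside the component of $G-B$ that contains the opposite shore. The cut $C$ is an \emph{essential $GS$-cut} if contracting some pairwise disjoint non-trivial $C$-sheltered barriers (possibly none) turns it into a $GS$-cut, with each new vertex lying in a 2-separation that meets both shores.

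\begin{thm}\label{main}
Let $C$ be a non-trivial tight cut of a matching covered graph. If $C$ is not a barrier-cut, then it is an essential $GS$-cut.
\end{thm}

This is Theorem 1.3 of \cite{LD}, with two amendments to the definition of a $GS$-cut.
\begin{enumerate}
\item[(A)] In \cite{LD}, $\F$ consists of \emph{all} 2-separations with one vertex in $X$. Here it is a chosen nonempty family. This reading is already needed for the assertion in \cite{LD} that 2-separation cuts are $GS$-cuts.
\item[(B)] In \cite{LD} no vertex is exempt, which overlooks a third member of $\F$ branching off between $F$ and $F'$. When $W\cup F\cup F'$ contains no third member, the two versions of 2) agree.
\end{enumerate}
\emph{Without either amendment the theorem is false}, as the examples at the end of Section 3 show. The amendments lose no information about the cut: we prove a more explicit structure, which implies 1)--3) and characterizes tightness (Section 5).

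The proof has three steps. One application of a barrier lemma at an arbitrary end of $C$, followed by one at an edge of $C$, gives a sheltered barrier or a way to split $G$ in two. Repeated splitting gives a tree-decomposition. Finally, all sheltered barriers are handled at once by a partition with fewest parts. Theorems \ref{elp} and \ref{lam} are not used, and they follow as by-products.

The closest earlier arguments are those of \cite{CLM} and \cite{ZC}. The barrier lemma (Lemma \ref{dm}) and the two ways of applying it come from \cite{CLM}. From \cite{ZC} we take the idea of shrinking all of $X$ except one component of $G[X]-u$, and that of treating barriers before 2-separations. In \cite{ZC} the vertex $u$ is chosen extremally, and the blocks of both shores are then analysed. Asking only for a split, rather than for a laminar cut, removes both that choice and that analysis. The tree-decomposition replaces the case-by-case reconstruction of $GS$-cuts in \cite{LD}.

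\section{Preliminaries}

\begin{thm}[Tutte \cite{Tu}]\label{tutte}
A graph $H$ fails to have a perfect matching exactly when $o(H-S)>|S|$ for some $S\subseteq V(H)$.
\end{thm}

The next two propositions are standard. We include their proofs.

\begin{pro}\label{count}
Let $G$ be matching covered.
\begin{enumerate}
\item[(i)] Let $B\neq\emptyset$, and let $K_1,\dots,K_{|B|}$ be disjoint odd subsets of $V(G)\setminus B$ with $N_G(K_i)\subseteq B$. Then $B$ is an independent barrier, the $K_i$ are all the components of $G-B$, and each $\partial(K_i)$ is tight.
\item[(ii)] If $|F|=2$ and $V(G)\setminus F$ is divided into two nonempty even sets with no edge between them, then $F$ is a 2-separation. For any 2-separation $F$, each component of $G-F$ is adjacent to both vertices of $F$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Every perfect matching joins each $K_i$ to $B$, and this uses up $B$. So $\partial(K_i)$ is tight, and every edge with an end in $B$ has its other end in some $K_i$. As $G$ is connected, the $K_i$ cover $V(G)\setminus B$. Each $K_i$ contains an odd component of $G-B$. These components also cover $V(G)\setminus B$, by the same argument, so they are the $K_i$.

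(ii) If one of the two sets contained an odd component of $G-F$, it would contain two, and by (i) the other set would be empty. If an even component had just one neighbour, an edge leaving it would lie in no perfect matching.
\end{proof}

\begin{pro}\label{shrink}
Let $\partial(X)$ be a tight cut of a matching covered graph $G$.
\begin{enumerate}
\item[(i)] If $u\in X$ is incident with $\partial(X)$, then $G[X]-u$ has a perfect matching. The graph $G[X]$ is connected.
\item[(ii)] The graph $G/(X\rightarrow x)$ is matching covered, and every tight cut of $G$ with a shore containing $X$ is tight in it.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Restrict a perfect matching through an edge of $\partial(X)$ at $u$. It follows that the component of $G[X]$ containing $u$ is its only odd component. Every component contains such a vertex $u$, so there is just one.

(ii) Perfect matchings of $G$ restrict to perfect matchings of $G/(X\rightarrow x)$. By (i), each perfect matching of $G/(X\rightarrow x)$ arises in this way.
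\end{proof}

The following is the part of the Dulmage--Mendelsohn barrier lemma of \cite{CLM} that we need.

\begin{lem}\label{dm}
Let $H$ have a perfect matching, and let $P,Q$ be the shores of a cut that meets no perfect matching. Suppose that $H[P]$ and $H[Q]$ are connected. Then there are a nonempty set $B$ and $|B|$ odd components of $H-B$ that, together with $B$, lie all in $P$ or all in $Q$.
\end{lem}

\begin{proof}
By Theorem \ref{tutte} and parity, a nonempty set $S$ is a barrier as soon as $o(H-S)\ge|S|-1$. Choose $p\in P$ and $q\in Q$, adjacent if possible. Then $H-p-q$ has no perfect matching: by hypothesis if $p$ and $q$ are adjacent, and because $|P|$ is even otherwise. By Theorem \ref{tutte}, some barrier $S$ contains $p$ and $q$. Take $S$ maximal.

For each component $K$ of $H-S$ and each $w\in K$, the graph $H[K]-w$ has a perfect matching. Otherwise Theorem \ref{tutte} gives a set $R$ with $o(H[K]-w-R)>|R|$, and $S\cup R\cup\{w\}$ is a larger barrier. In particular, all components are odd, and a fixed perfect matching of $H$ pairs each $s\in S$ with a component $K_s$.

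Form a digraph on $S$ with an arc $s\to t$ whenever $t\in N_H(K_s)$, and let $B$ be a strong component that no arc leaves. The sets $K_s$ with $s\in B$ are odd components of $H-B$. Let $s\in B$, and let $wt$ be an edge with $w\in K_s$ and $t\notin K_s$. The arc $s\to t$ lies on a directed cycle, possibly a loop. Shift the matching along this cycle and rematch inside the components concerned. This gives a perfect matching that contains $wt$ and matches $K_s-w$ within itself.

This matching avoids the cut. So $w$ and $t$ both lie in the shore that meets $K_s$ in an odd set, say $P$. Thus every edge leaving $K_s$ has both ends in $P$. Since $H[Q]$ is connected and $q\notin K_s$, we get $K_s\cap Q=\emptyset$. Hence $K_s\cup N_H(K_s)$, which contains $s$, lies in a single shore. As $B$ is strongly connected, this shore is the same for all $s\in B$.
\end{proof}

\section{Essential $GS$-cuts}

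In this section $C=\partial(X)$ is a cut of a matching covered graph $G$. We introduce one notion for barriers and one for 2-separations.

A \emph{pocket} is a subset $Z$ of a shore of $C$ that is a disjoint union
\[
Z=B\cup K_1\cup\dots\cup K_{|B|-1},\qquad B\ne\emptyset,\quad K_i\text{ odd},\quad N_G(K_i)\subseteq B .
\]
We call $B$ its \emph{base}. Every singleton is a pocket, and $|Z|>1$ if and only if $|B|>1$. Both $Z$ and $\overline Z$ are odd, and $N_G(\overline Z)\subseteq B$. By Proposition \ref{count}(i), $B$ is a $C$-sheltered barrier and $\overline Z$ is a component of $G-B$. So $\partial(Z)$ is a tight barrier-cut, and \emph{shrinking $Z$ is the same as contracting $B$}.

A \emph{split} is a pair of proper subsets $V_1,V_2$ of $V(G)$, with union $V(G)$, such that:
\begin{itemize}
\item $V_1\cap V_2=\{x,y\}$ with $x\in X$ and $y\in\Xb$;
\item no edge joins $V_1\setminus V_2$ to $V_2\setminus V_1$;
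\item each $V_i$ meets each shore in an odd set.
\end{itemize}
Then $|V_i|\ge4$, and $\{x,y\}$ is a 2-separation by Proposition \ref{count}(ii). Let $G_i$ be $G[V_i]$ with a new edge $e_i=xy$, and let $C_i=\partial_{G_i}(X\cap V_i)$. The tightness assertion below is a variant of Proposition 3.1 of \cite{LD}.

\begin{pro}\label{split}
Both $G_i$ are matching covered, and $C$ is tight if and only if both $C_i$ are tight. Every pocket for $C_i$ in $G_i$ is a pocket for $C$ in $G$.
\end{pro}

\begin{proof}
By parity, the perfect matchings of $G$ are the sets $M=(M_1\cup M_2)\setminus\{e_1,e_2\}$, where $M_i$ is a perfect matching of $G_i$ and exactly one $M_i$ contains its new edge. Both alternatives occur, since an edge leaving $V_i\setminus\{x,y\}$ lies in some $M$. Hence $G_i$ is matching covered, and each of its perfect matchings occurs as an $M_i$. Moreover,
\[
|M\cap C|=|M_1\cap C_1|+|M_2\cap C_2|-1,
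\]
and each $|M_i\cap C_i|$ is odd. This proves the assertion on tightness. Finally, $x$ and $y$ have neighbours in the opposite shore in $G_i$. So the odd sets of a pocket avoid $x$ and $y$, and they have the same neighbours in $G$.
\end{proof}

Recall that a \emph{tree-decomposition} of $G$ consists of a tree $T$ and \emph{bags} $V_t\subseteq V(G)$, $t\in V(T)$, such that each vertex lies in the bags of a nonempty subtree and each edge has both ends in some bag. The \emph{adhesion set} of an edge $st$ of $T$ is $V_s\cap V_t$. We speak of a \emph{$GS$-decomposition} for $C$ if
\begin{enumerate}
\item[(D1)] each bag consists of one vertex of one shore, its \emph{centre}, and an odd number, at least three, of vertices of the other shore; and
\item[(D2)] each adhesion set has exactly one vertex in each shore.
\end{enumerate}
The centre of $V_t$ then belongs to the adhesion set of every edge at $t$. For an edge of $T$, the unions of the bags on its two sides form a split: adding bags one at a time keeps the intersection with each shore odd. So every adhesion set is a 2-separation. There is a single bag only if $C$ is trivial, and Proposition \ref{split} gives the following by induction on $|V(T)|$.

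\begin{cor}\label{converse}
A cut with a $GS$-decomposition is tight.
\end{cor}

The next proposition only translates (D1) and (D2) into the language of \cite{LD}.

\begin{pro}\label{gs}
A non-trivial cut with a $GS$-decomposition is a $GS$-cut, with $\F$ the family of adhesion sets.
\end{pro}

\begin{proof}
The tree $T$ has an edge, so $\F\ne\emptyset$. The adhesion sets of two adjacent edges of $T$ share a centre, which gives 1).

For 3), suppose that some $F''\in\F$ meets $Y$. The set $F$ lies on one side of a split at $F''$. A component of $G-F''$ on the other side avoids $F$ and is adjacent to both vertices of $F''$. Hence $F''\subseteq Y\cup F$, contrary to hypothesis. So the connected set $Y$ meets no adhesion set. It therefore lies in one bag and avoids its centre.

For 2), say $c\in\Xb$. Each component $D$ of $G[W]$ is a component of $G-(F\cup F')$. Suppose that $D$ has a non-exempt vertex $w\in\Xb$. It suffices to show that $D$ is even and that all vertices of $D\cap X$ are exempt.

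Let $T_c$ be the subtree whose bags contain $c$. Let $T'$ be a component of $T-E(T_c)$ with $w$ in one of its bags, $U$ the union of its bags, and $t$ its unique node in $T_c$. If $c$ were the centre of $V_t$, then $U=V_t$, which is impossible as $w\in U\cap\Xb$. So the centre is some $x\in X$, and all edges leaving $T'$ have the adhesion set $F''=\{c,x\}\in\F$. Vertices of $U\setminus F''$ thus lie in no bag outside $T'$. Consequently $U\setminus F''$ is a union of components of $G-F''$, and it avoids $F\cup F'$.

The component of $G-F''$ containing $w$ therefore lies in $D$. As $w$ is not exempt, $F''\in\{F,F'\}$. So this component equals $D$, and $D$ is even. A vertex $w'\in D\cap X$ lies in $U\setminus V_t$, hence in a bag beyond some edge of $T'$ at $t$. The adhesion set $F'''$ of that edge avoids $c$, so $F'''\notin\{F,F'\}$. The component of $G-F'''$ containing $w'$ lies in $U\setminus V_t$, hence in $D$. Thus $w'$ is exempt.
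\end{proof}

\noindent{\bf Remarks.} In both examples below, $G$ is matching covered and $C$ is a non-trivial tight cut with no non-trivial sheltered barrier. So $C$ is not a barrier-cut and nothing can be contracted. Theorem \ref{main} therefore requires $C$ itself to be a $GS$-cut.

(i) \emph{Amendment (A) is necessary.} Take vertices $x,x',y,y'$ and two disjoint triangles $A,A'$. Add the edges $xx'$ and $yy'$, join $x'$ and $y$ to all of $A$, and join $x$ and $y'$ to all of $A'$. For $X=A\cup\{x,x'\}$, the cut $\partial(X)$ is a 2-separation cut for $\{x,y\}$. The only independent subsets of $X$ with more than one vertex are the pairs $\{x,a\}$ with $a\in A$, and these do not disconnect $G$. The shore $\Xb$ is symmetric, so every sheltered barrier is trivial. The only 2-separations are $\{x,y\}$ and $\{x',y'\}$. Each has one vertex in $X$, and they are disjoint. So 1) fails for the family of all of them.

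(ii) \emph{Amendment (B) is necessary, whichever family is chosen.} Take the triangles $x_1x_2x_3$ and $x_ia_ib_i$ for $i=1,2,3$, and a vertex $y$ adjacent to all nine vertices. Let $X=\{x_1,x_2,x_3\}$. The bags $X+y$ and $\{x_i,y,a_i,b_i\}$ form a $GS$-decomposition, so $\partial(X)$ is tight. A non-trivial barrier would be independent and would have to contain $y$, so there is none. The 2-separations are the sets $F_i=\{x_i,y\}$. If $\F$ has just one member, then 3) fails. Otherwise, say $F_1,F_2\in\F$. Take $F=F_1$, $F'=F_2$ and $Y=\{a_1,b_1\}$. Then $W=\{x_3,a_3,b_3\}$ induces a triangle meeting both shores, so 2) fails if no vertex is exempt.

\section{Proof of Theorem \ref{main}}

In the two claims, $C=\partial(X)$ is a tight cut of a matching covered graph $G$, and \emph{every pocket is a singleton}.

\medskip
\noindent{\bf Claim 1}: If $C$ is non-trivial, then there is a split.

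\begin{proof}
Suppose not. We first show:
\begin{quote}
$(*)$ If $u\in X$ is incident with $C$, then $G[X]-u$ is connected and $u$ has only one neighbour in $\Xb$.
\end{quote}
Let $P$ be a component of $G[X]-u$. It is even by Proposition \ref{shrink}(i), so $U=X\setminus P$ is odd. Each edge of $\partial(U)$ lies in $C$ or joins $u$ to $P$. A perfect matching thus contains at most two such edges, and by parity exactly one. By Proposition \ref{shrink}(ii), $J=G/(U\rightarrow\hat u)$ is matching covered and $C$ is tight in $J$.

Delete from $J$ the edges between $\hat u$ and $P$, call the result $H$, and put $Q=\Xb+\hat u$. The perfect matchings of $H$ are those of $J$ whose unique edge in $C$ is at $\hat u$. They exist, and none has an edge between $P$ and $Q$. Both $H[P]$ and $H[Q]$ are connected. Lemma \ref{dm} gives a set $B$ and odd components $K_1,\dots,K_k$ of $H-B$, where $k=|B|\ge1$.

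If these sets lie in $P$, then $N_G(K_i)\subseteq B+u$, and they yield a pocket with base $B+u$. So they lie in $Q$. Some $K_i$ contains $\hat u$, since otherwise $N_J(K_i)\subseteq B$ for all $i$, and Proposition \ref{count}(i) for $J$ gives $P=\emptyset$. Say $\hat u\in K_1$. Then $B\cup K_2\cup\dots\cup K_k$ is a pocket of $G$, so $B$ is a singleton $\{b\}$. Put
\[
K=(U-u)\cup(K_1-\hat u).
\]
This set avoids $P$, meets each shore in an even set, and has $N_G(K)\subseteq\{u,b\}$. Unless $K$ is empty, $K\cup\{u,b\}$ and $V(G)\setminus K$ form a split. Hence $U=\{u\}$ and $K_1=\{\hat u\}$, which proves $(*)$.

Now let $uv\in C$ with $u\in X$. By $(*)$ and its counterpart for $\Xb$, Lemma \ref{dm} applies to $G-u-v$ with $P=X-u$ and $Q=\Xb-v$. By symmetry, assume that the resulting sets $B,K_1,\dots,K_{|B|}$ lie in $X-u$. Since $v$ has no neighbour in $X-u$, they yield a pocket with base $B+u$, a contradiction.
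\end{proof}

\noindent{\bf Claim 2}: If $|V(G)|\ge4$, then $C$ has a $GS$-decomposition.

\begin{proof}
We use induction on $|V(G)|$. If $C$ is trivial, take a single bag. Otherwise Claim 1 gives a split. By Proposition \ref{split} and induction, $C_1$ and $C_2$ have $GS$-decompositions. Each has a bag containing both ends of its new edge $xy$. Join the two corresponding nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be a non-trivial tight cut of $G$ that is not a barrier-cut. Partition $V(G)$ into as few pockets as possible, fix a base for each part, and shrink each part to a vertex. By Proposition \ref{shrink}(ii), the resulting graph $G^*$ is matching covered and $C$ is tight in it. Neither shore is a pocket of $G$, as $C$ is not a barrier-cut. So $C$ is non-trivial in $G^*$.

Let $Z^*$ be a pocket of $G^*$ with base $B^*$. Let $Z$ be its preimage in $G$, and let $B$ be the union of the bases of the parts represented in $B^*$. These parts contain $|B|-|B^*|$ odd sets with all their neighbours in $B$. Every edge leaving a part does so from its base. So the preimages of the $|B^*|-1$ odd sets of $Z^*$, which are odd, also have all their neighbours in $B$. Hence $Z$ is a pocket with base $B$, and the choice of the partition forces $|Z^*|=1$.

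By Claim 2, $C$ has a $GS$-decomposition in $G^*$, with at least two bags. A vertex of $G^*$ that is in no adhesion set lies in just one bag and is not its centre. Expand every such vertex back into its part, inside that bag, and call the resulting graph $G'$. Each part is odd and lies in one shore, so (D1) and (D2) still hold.

The graph $G'$ arises from $G$ by shrinking disjoint pockets. So it is matching covered, and it is obtained by contracting pairwise disjoint non-trivial $C$-sheltered barriers, namely the bases of the parts with more than one vertex that remain shrunk. Every new vertex lies in an adhesion set, which is a 2-separation meeting both shores. By Proposition \ref{gs}, $C$ is a $GS$-cut of $G'$. Hence $C$ is an essential $GS$-cut of $G$.
\end{proof}

\section{Remarks}

The structure found above is exact. \emph{A non-trivial cut of a matching covered graph is tight if and only if it is a barrier-cut or has a $GS$-decomposition after some disjoint pockets are shrunk.} Necessity was proved in Section 4. Sufficiency follows from Proposition \ref{count}(i) and Corollary \ref{converse}, because a perfect matching remains perfect when pockets are shrunk.

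Theorem \ref{elp} is immediate from Claim 1. For Theorem \ref{lam}, suppose that every $C$-sheltered barrier is trivial. Then every pocket is a singleton, and Claim 2 gives a $GS$-decomposition with at least two bags. If $t$ is a leaf of the tree and $c$ is the centre of $V_t$, then $V_t-c$ lies in one shore of $C$. So $\partial(V_t-c)$ is a 2-separation cut laminar with $C$.

\end{document}
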